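\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{follow}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bc}{{\bf c}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Herm}{{\rm Herm}_n}
\newcommand{\Mat}{{\rm Mat}_n}

\begin{document}
\begin{center}
{\Large\bf The Chern Numbers of High Magnetic Bloch Bands}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
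{\bf Abstract.} {\small We study the Landau Hamiltonian with a smooth periodic electric potential $V$, at rational magnetic flux. Novikov and Veselov asked how the Chern numbers of the magnetic Bloch bands of a generic operator behave as the band index tends to infinity. We answer this question for a constant magnetic field. First, we prove that the Chern numbers are bounded for an open dense set of potentials. Next, we prove that for a residual set they have a limiting distribution, which we describe in terms of the means of $V$ over large circles. Outside a set of Landau levels of density zero, they are given by an almost periodic function of the cyclotron radius. Finally, we show that no bound is uniform in $V$, and that for some smooth potentials the Chern numbers are unbounded.}

\section{Introduction}\label{s1}
Let
$$
H_0:=(-\ii\nabla-A)^2,\qquad A:=\left(-\tfrac{Bx_2}{2},\tfrac{Bx_1}{2}\right),
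$$
be the Landau Hamiltonian with constant magnetic field $B>0$. Its spectrum in $L^2(\R^2)$ is formed by the Landau levels $\lambda_q:=B(2q+1)$, $q\in\Z_+$. We add a smooth real periodic potential $V$ and put $H:=H_0+V$. Suppose for the moment that the flux through a period cell is $2\pi n$ with $n\in\N$. Then $H$ has band functions $E_1(p)\le E_2(p)\le\dots$ on the torus of quasimomenta, $n$ of them for each Landau level. If the $j$th band does not touch its neighbours, its eigenfunctions form a line bundle over this torus. The Chern number $c_j$ of this bundle was introduced by Novikov \cite{n81,n83}. Thouless, Kohmoto, Nightingale and den Nijs \cite{tknn} identified it with the contribution of the band to the Hall conductance.

Novikov and Veselov \cite[\S2]{nv} call an operator generic if no two bands touch. They pose the problem of finding the asymptotic properties of the integers $c_j$, as $j\to\infty$, for generic operators of flux $2\pi n$.

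What is known about these integers concerns mostly a fixed Landau level and a weak potential. In that regime the $n$ Chern numbers of a level add up to one and obey no other restriction \cite{n81,ly}; for a sum of two cosines they were computed in \cite{tknn}. The effect of the coupling between levels was studied numerically in \cite{skg}. It is also familiar in physics that the effective potential in the $q$th level oscillates with $q$ \cite{pg}. Among more recent mathematical results on these operators are the generic absence of flat bands \cite{kl}, examples of flat bands \cite{dan}, and the equidistribution of high eigenfunctions \cite{mr}. We know of no earlier theorem on the behaviour of $c_j$ as $j\to\infty$ for a fixed potential and $n\ge2$. The difficulty is that $V$ is not small compared with the distance between Landau levels, while the $n$ bands of the $q$th level lie within $O(q^{-1/4})$ of each other and may come much closer still.

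Here we solve the problem for a constant magnetic field, allowing any rational flux. Generically, the sequence $c_j$ is bounded (Theorem \ref{t1}), and it has a limiting distribution governed by an almost periodic function of $\sqrt q$ (Theorem \ref{t2}). Theorem \ref{t3} shows that these statements cannot be much improved. Non-constant periodic magnetic fields, which \cite{nv} also allows, are not treated.

Our starting point is the method by which Lungenstrass and Raikov \cite{lr} analysed decaying long-range potentials, following \cite{prv} and Weinstein \cite{w}. The $q$th cluster is reduced to the compression of $V$ to the $q$th level. A comparison of Laguerre and Bessel functions then replaces this compression by the quantized mean of $V$ over circles of radius $R_q:=\sqrt{\lambda_q}/B$. For a decaying homogeneous potential the rescaled means do not depend on the radius. For a periodic one they oscillate, and their limit points are parametrized by a compact group. We show that this compact family controls the topology of all high bands.

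Section \ref{s2} states and discusses the results. Section \ref{s3} collects facts on Bloch bundles, on the matrix elements of $V$ between Landau levels, and on families of Hermitian matrices. The theorems are proved in Section \ref{s4}, one step per subsection.

\section{Main results}\label{s2}
For $a,b\in\R^2$ write $a\times b:=a_1b_2-a_2b_1$ and $a^\sharp:=B^{-1}(a_2,-a_1)$. Fix a lattice $\Gamma_0\subset\R^2$ such that
$$
B\,|\R^2/\Gamma_0|=2\pi n/m
$$
with coprime $n,m\in\N$; the problem in \cite{nv} is the case $m=1$. Let $\Lambda$ be the dual lattice, so that $k\cdot\gamma\in2\pi\Z$ for $k\in\Lambda$, $\gamma\in\Gamma_0$, and let $\Lambda':=\Lambda\setminus\{0\}$. Denote by $\cV$ the Fr\'echet space of real $C^\infty$ functions
$$
V(x)=\sum_{k\in\Lambda'}\hat V(k)e^{\ii k\cdot x}.
$$
Omitting the mean value of $V$ only shifts the spectrum. Choose a sublattice $\Gamma\subset\Gamma_0$ of index $m$, with basis $\gamma_1,\gamma_2$ and dual lattice $\Gamma^*\supset\Lambda$. The magnetic translations are
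$$
(T_au)(x):=e^{\ii B\,a\times x/2}u(x-a),\qquad a\in\R^2.
$$
Let $\cH$ be the space of $u\in L^2_{\rm loc}(\R^2)$ fixed by $T_{\gamma_1}$ and $T_{\gamma_2}$, with the $L^2$ norm over a cell of $\Gamma$. The operator $T_{p^\sharp}$ maps $\cH$ onto the magnetic Bloch functions of quasimomentum $p$, and identifies the corresponding fibre of $H$ with
$$
H(p):=H_0+V(\cdot+p^\sharp)\quad\text{on }\cH.
$$
Let $E_1(p)\le E_2(p)\le\dots$ be the eigenvalues of $H(p)$. If $E_j(p)<E_{j+1}(p)$ for all $p$, the first $j$ eigenspaces form a vector bundle over $\R^2/\Gamma^*$, and we denote its Chern number by $\sigma_j$. We put $\sigma_0:=0$ and orient the torus by $dp_2\wedge dp_1$. The $j$th band is {\em isolated} if both $\sigma_{j-1}$ and $\sigma_j$ are defined, and then $c_j=\sigma_j-\sigma_{j-1}$.

\begin{pr}\label{p1}
Let $V\in\cV$. There is a constant $C$ such that, for all large $q$,
$$
|E_{nq+i}(p)-\lambda_q|\le C\lambda_q^{-1/4}\quad(1\le i\le n,\ p\in\R^2),\qquad\sigma_{nq}=q.
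$$
\end{pr}
\noindent
The proof is in Subsection \ref{ss41}.

\smallskip\noindent
{\em Remarks}: (i) The shrinking of the bands is already mentioned in \cite{nv}.\\
(ii) If $n=1$, then $c_j=1$ for all large $j$. From now on we assume $n\ge2$. When the $n$ bands of the $q$th level are isolated, we set
$$
\bc(q):=(c_{nq+1},\dots,c_{nq+n}).
$$
For large $q$ the entries of this vector add up to one.

\begin{theorem}\label{t1}
There is an open dense set ${\mathcal O}\subset\cV$ such that for every $V\in{\mathcal O}$
$$
\sup_j|\sigma_j-j/n|<\infty,
$$
the supremum being taken over all $j$ for which $\sigma_j$ is defined. In particular, the Chern numbers of the isolated bands are bounded.
\end{theorem}

The description of their distribution needs some more notation. By the Stone--von Neumann theorem and the count of states in a Landau level (see \cite{dn,n83}),
\begin{equation}\label{tensor}
\cH=\ell^2(\Z_+)\otimes\C^n.
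\end{equation}
The components of $\Pi:=-\ii\nabla-A$ act on the first factor, and $H_0$ equals $\lambda_q$ on its $q$th basis vector $\varphi_q$. For $l\in\Gamma^*$ the operator $T_{l^\sharp}$ preserves $\cH$ and commutes with $\Pi$. Hence it has the form $1\otimes w_l$ with a unitary matrix $w_l$.

Let $\Herm$ be the space of Hermitian $n\times n$ matrices. We call $F\in C^\infty(\R^2;\Herm)$ {\em covariant} if
\begin{equation}\label{cov}
F(p+l)=w_l^{-1}F(p)w_l,\qquad l\in\Gamma^*,
\end{equation}
and {\em simple} if $F(p)$ has simple spectrum for every $p$. For a smooth covariant family of orthogonal projections $Q(p)$ put
\begin{equation}\label{ch}
\ch(Q):=\frac{{\rm rank}\,Q}{n}+\frac{\ii}{2\pi}\int_{\R^2/\Gamma^*}{\rm Tr}\,(Q\,dQ\wedge dQ).
\end{equation}
This is an integer (see Subsection \ref{ss31}). The {\em Chern vector} of a simple covariant family is $(\ch(Q_1),\dots,\ch(Q_n))$, where the $Q_i$ are its eigenprojections, in the order of increasing eigenvalues.

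For $R\in\R$ let
$$
\vartheta(R):=(R|k|\ {\rm mod}\ 2\pi)_{k\in\Lambda'}\in(\R/2\pi\Z)^{\Lambda'}.
$$
The closure $\G$ of $\vartheta(\R)$ in the product topology is a compact abelian group. Let $\PP$ be its Haar probability measure. For $\theta\in\G$ define the covariant family
\begin{equation}\label{M}
M_\theta[V](p):=\sum_{k\in\Lambda'}\hat V(k)\,\mu_\theta(k)\,e^{\ii k\times p/B}\,w_k,\qquad
\mu_\theta(k):=|k|^{-1/2}\cos(\theta_k-\pi/4).
\end{equation}
Let $\G_V$ be the open set of those $\theta$ for which $M_\theta[V]$ is simple, and let $\cC_V(\theta)$ be the Chern vector of $M_\theta[V]$. The function $\cC_V$ is locally constant on $\G_V$.

\begin{theorem}\label{t2}
There is a residual subset ${\mathcal R}$ of $\cV$, contained in ${\mathcal O}$, such that every $V\in{\mathcal R}$ has the following properties.\\
{\rm (i)} All but finitely many bands are isolated.\\
{\rm (ii)} $\PP(\G_V)=1$, and $\cC_V$ takes finitely many values.\\
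{\rm (iii)} We have $\bc(q)=\cC_V(\vartheta(R_q))$ for a set of $q$ of density one, and for each $\bc\in\Z^n$
\begin{equation}\label{law}
\lim_{T\to\infty}\frac1T\,\#\{q\le T:\ \bc(q)=\bc\}=\PP\{\theta:\ \cC_V(\theta)=\bc\}.
\end{equation}
{\rm (iv)} More generally, let $d_1(q),\dots,d_h(q)$ be integers with $d_i(q)/\sqrt{2Bq}\to s_i\in\R$, and let $\bc_1,\dots,\bc_h\in\Z^n$. Then the set of $q$ such that $\bc(q+d_i(q))=\bc_i$ for all $i$ has density
$$
\PP\{\theta:\ \cC_V(\theta+\vartheta(s_i))=\bc_i,\ i=1,\dots,h\}.
$$
\end{theorem}

\begin{theorem}\label{t3}
Let $m=1$.\\
{\rm (i)} Let $\bc\in\Z^n$ have entries adding up to one. Then for all $V$ in a non-empty open subset of $\cV$ we have $\bc(q)=\bc$ on a set of $q$ of positive lower density.\\
{\rm (ii)} If $\Gamma_0$ is a square lattice, there is a $V\in\cV$ for which the Chern numbers of the isolated bands are unbounded.\\
{\rm (iii)} If $\Gamma_0$ is a square lattice, $n=2$ and $V\in{\mathcal R}$, then the law \eqref{law} is invariant under the exchange of the two entries of $\bc$. In particular, $\bc(q)$ is not eventually constant.
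\end{theorem}

A few comments are in order.
\begin{itemize}
\item The mean of $V$ over the circle of radius $R$ centred at $x$ is $\sum_k\hat V(k)J_0(R|k|)e^{\ii k\cdot x}$. After multiplication by $(\pi R/2)^{1/2}$, its limit points as $R\to\infty$ are the functions $\sum_k\hat V(k)\mu_\theta(k)e^{\ii k\cdot x}$, $\theta\in\G$. The matrices \eqref{M} are their quantizations.
\item If an energy $E$ lies in a spectral gap above exactly $j$ bands, then $\sigma_j$ is the Hall conductance at $E$ in units of $e^2/h$ \cite{tknn}. By Theorem \ref{t1}, for $V\in{\mathcal O}$ it differs from the classical value $E/2B$ by a bounded amount, uniformly over all gaps.
\item The vectors $\bc(q)$ are far from independent. By Theorem \ref{t2}(iv), if $d(q)=o(\sqrt q)$, then $\bc(q+d(q))=\bc(q)$ for a set of $q$ of density one.
\item The group $\G$ records the rational relations between the lengths of the vectors of $\Lambda$. For $\Lambda=\kappa\Z^2$ write $|k|=\kappa j\sqrt d$ with $j\in\N$ and $d$ square-free. The numbers $\sqrt d$ are linearly independent over ${\mathbb Q}$ \cite{bes}, so $\theta_k=j\phi_d$ with independent uniform angles $\phi_d$. Limit laws arise in the same way in lattice point problems \cite{hb,bl}, and we have borrowed this mechanism from there.
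\item For a non-constant periodic magnetic field the perturbation of $H_0$ is a first order operator. Our reduction to single Landau levels does not apply to it, and that case of the problem in \cite{nv} remains open.
\end{itemize}

\section{Auxiliary results}\label{s3}
\subsection{Magnetic translations and Bloch bundles}\label{ss31}
A direct calculation gives $T_aT_b=e^{\ii Ba\times b/2}T_{a+b}$. Therefore, for $k,l\in\Gamma^*$,
\begin{equation}\label{weyl}
w_kw_l=e^{\ii k\times l/2B}w_{k+l}=e^{\ii k\times l/B}w_lw_k,\qquad w_{-k}=w_k^*.
\end{equation}
If $k,l$ is a basis of $\Gamma^*$ or of $\Lambda$, then $k\times l/B$ equals $\pm2\pi/n$ or $\pm2\pi m/n$ respectively. In both cases $e^{\ii k\times l/B}$ is a primitive $n$th root of unity. Take $k$ in a system of representatives of $\Lambda/n\Lambda$. The $n^2$ matrices $w_k$ are then joint eigenvectors, with distinct characters, of the conjugations by the $w_l$. Hence {\em they form a basis of the space $\Mat$ of all complex $n\times n$ matrices}.

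It follows that $w_{nl}$, which commutes with all of them, is scalar for $l\in\Gamma^*$. Thus $w_k$ and $w_{k'}$ are proportional if $k-k'\in n\Lambda$, and every covariant family is defined on the torus
$$
\T:=\R^2/n\Gamma^*.
$$

The operators $H(p)$ satisfy \eqref{cov} with $1\otimes w_l$ in place of $w_l$. Since $T_{(p+l)^\sharp}=e^{-\ii p\times l/2B}T_{p^\sharp}T_{l^\sharp}$, the sections of the Bloch bundle defined by a finite rank spectral projection $Q(p)$ are the functions $u(p)\in{\rm Ran}\,Q(p)$ with
$$
u(p+l)=e^{\ii p\times l/2B}w_l^{-1}u(p),\qquad l\in\Gamma^*.
$$
The same rule attaches a bundle over $\R^2/\Gamma^*$ to any covariant family of projections, in $\cH$ or in $\C^n$. On this bundle $Q(d+\ii\alpha)$, with $\alpha:=(p_1dp_2-p_2dp_1)/2B$, is a connection. Its curvature is $Q\,dQ\wedge dQ+\ii Q\,d\alpha$, and $|\R^2/\Gamma^*|=2\pi B/n$. Hence the Chern number of the bundle is \eqref{ch}. In particular, a full Landau level has Chern number one.

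For a covariant family of projections in $\C^n$, let $\deg Q$ be the Chern number of ${\rm Ran}\,Q$ as a subbundle of $\T\times\C^n$. Then
\begin{equation}\label{deg}
\deg Q=n^2\left(\ch(Q)-\frac{{\rm rank}\,Q}{n}\right).
\end{equation}

\subsection{Norm estimates for the blocks $P_jVP_l$}\label{ss32}
Let $P_q$ be the projection in $\cH$ onto $\varphi_q\otimes\C^n$, and put
$$
\|V\|_N:=\sum_k|\hat V(k)|\langle k\rangle^{N+6},\qquad N\in\Z_+.
$$
For $k\in\R^2$ let $D_k$ be the operator $e^{\ii k^\sharp\cdot\Pi}$ in $\ell^2(\Z_+)$. One checks that $T_ae^{\ii a\cdot\Pi}$ is the multiplication by $e^{\ii Ba\times x}$. Taking $a=k^\sharp$, we obtain
\begin{equation}\label{fact}
V(\cdot+p^\sharp)=\sum_{k\in\Lambda'}\hat V(k)\,e^{\ii k\times p/B}\,D_k\otimes w_k.
\end{equation}
The diagonal entries of $D_k$ are given by the classical formula
$$
\ell_q(k):=\langle\varphi_q,D_k\varphi_q\rangle={\rm L}_q(|k|^2/2B)\,e^{-|k|^2/4B},
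$$
where ${\rm L}_q$ is the Laguerre polynomial. We use the following inequality from \cite[Eq.~(3.10)]{prv} and \cite[Subsection 3.2]{lr}: for all $q\in\Z_+$ and $r>0$,
$$
\left|{\rm L}_q(r)e^{-r/2}-J_0\big(\sqrt{(4q+2)r}\big)\right|\le C\left((q+1)^{-3/4}r^{5/4}+(q+1)^{-1}r^3\right).
$$
It implies
\begin{equation}\label{lb}
|\ell_q(k)-J_0(R_q|k|)|\le C\langle k\rangle^6R_q^{-3/2},\qquad k\in\R^2.
\end{equation}
Since $J_0(s)=(2/\pi s)^{1/2}\cos(s-\pi/4)+O(s^{-3/2})$ as $s\to\infty$, we get
\begin{equation}\label{diag}
\left|(\pi R_q/2)^{1/2}\ell_q(k)-\mu_{\vartheta(R_q)}(k)\right|\le C\langle k\rangle^6R_q^{-1},\qquad k\in\Lambda'.
\end{equation}
The diagonal estimate \eqref{lb} also controls the entries off the diagonal.

\begin{lemma}\label{l1}
For $V\in\cV$ and $j,l\in\Z_+$ we have $\|P_lVP_j\|\le C\|V\|_0R_j^{-1/3}$.
\end{lemma}
\begin{proof}
By \eqref{fact}, it suffices to prove
\begin{equation}\label{off}
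|\langle\varphi_l,D_k\varphi_j\rangle|^2\le C\langle k\rangle^6R_j^{-2/3},\qquad k\in\Lambda'.
\end{equation}
Conjugation by $e^{\ii\phi H_0/2B}$ turns $D_k$ into $D_{k_\phi}$, where $k_\phi$ is $k$ rotated through the angle $\pm\phi$. By the Weyl relations, with $r:=|k|^2/2B$,
\begin{equation}\label{gen}
\sum_{l}|\langle\varphi_l,D_k\varphi_j\rangle|^2e^{\ii(l-j)\phi}=\langle\varphi_j,D_k^*D_{k_\phi}\varphi_j\rangle=e^{\pm\ii r\sin\phi}\,\ell_j(k_\phi-k).
\end{equation}
We have $|k_\phi-k|=2|k||\sin(\phi/2)|$. By \eqref{lb} and Neumann's addition theorem,
$$
\ell_j(k_\phi-k)=\sum_{\nu\in\Z}J_\nu(R_j|k|)^2e^{\ii\nu\phi}+O(\langle k\rangle^6R_j^{-3/2})
$$
uniformly in $\phi$. Now $|J_\nu(s)|\le s^{-1/3}$ for all $\nu\in\Z$ and $s>0$ \cite{lan}. Moreover, the Fourier coefficients of $e^{\pm\ii r\sin\phi}$ have $\ell^1$ norm at most $C(1+r)$, since this norm is dominated by the $H^1$ norm of the function. Taking Fourier coefficients in \eqref{gen}, we obtain \eqref{off}.
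\end{proof}

\begin{follow}\label{f1}
Set $G_q:=\sum_j(1+|j-q|)^{-1/2}P_j$ and $\varepsilon_q:=R_q^{-1/3}\ln q$. Then
$$
\|G_qVG_q\|\le C\varepsilon_q\|V\|_0,\qquad V\in\cV,\quad q\ge2.
$$
\end{follow}
\begin{proof}
Let $P:=\sum_{|j-q|\le q/2}P_j$. By Lemma \ref{l1},
$$
\|PG_qVG_qP\|\le C\|V\|_0R_q^{-1/3}\sum_{|j-q|\le q/2}(1+|j-q|)^{-1}\le C\varepsilon_q\|V\|_0.
$$
The remaining blocks are estimated by means of $\|(1-P)G_q\|\le(q/2)^{-1/2}$ and $\|V\|_{L^\infty}\le\|V\|_0$.
\end{proof}

\subsection{Families of Hermitian matrices}\label{ss33}
\begin{lemma}\label{l2}
Let $\Omega$ be an open subset of a finite dimensional real vector space, and let $F:\Omega\times\T\to\Herm$ be smooth. Assume that its differential in the first variable is surjective everywhere. Then $F(v,\cdot)$ is simple for almost every $v\in\Omega$.
\end{lemma}
\begin{proof}
The Hermitian matrices with a multiple eigenvalue form a finite union of submanifolds of codimension at least three \cite{vnw}. The same holds for the preimage of this set under the submersion $F$. As $\dim\T=2$, the projection of the preimage to $\Omega$ has measure zero.
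\end{proof}

Near a family which is not simple, the Chern numbers can be arbitrarily large. We now give a condition which rules this out. Let $e$ be the first basis vector of $\C^n$, and define the polynomial
$$
\Delta(X):=\det[e,Xe,\dots,X^{n-1}e],\qquad X\in\Mat.
$$
For $f\in C^\infty(\T;\C)$ let $\nu_N(f,p)$ be the codimension of the ideal generated by $f$ and $\bar f$ in the algebra of complex $N$-jets at $p$. We say that $F\in C^\infty(\T;\Herm)$ is {\em of finite type} if
$$
\sup_N\nu_N(\Delta\circ F,p)<\infty\quad\text{for every }p\in\T.
$$

\begin{pr}\label{p2}
Let ${\mathcal K}\subset C^\infty(\T;\Herm)$ be a compact set of families of finite type. There are an open set ${\mathcal N}\supset{\mathcal K}$ and a number $Z$ with the following properties.\\
{\rm (i)} Every $F\in{\mathcal N}$ is of finite type.\\
{\rm (ii)} Let $F\in{\mathcal N}$, and assume that its $i$th and $(i+1)$st eigenvalues never meet. Then the projection $Q$ onto the first $i$ eigenspaces satisfies $|\deg Q|\le Z$.
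\end{pr}
\begin{proof}
(i) The numbers $\nu_j$ do not decrease with $j$; set $\nu_{-1}:=0$. If $\nu_N\le N$, then $\nu_{j-1}=\nu_j$ for some $0\le j\le N$. This says that ${\mathfrak m}^j\subset I+{\mathfrak m}^{j+1}$, where $I$ is the ideal $(f,\bar f)$ and ${\mathfrak m}$ is the maximal ideal of formal power series at $p$. Iterating, we get ${\mathfrak m}^j\subset I+{\mathfrak m}^{j'}$ for all $j'$, so the sequence is constant from $\nu_j$ on.

Hence the sets $\{(F,p):\nu_N(\Delta\circ F,p)\le N\}$ increase with $N$, and their union is the set where $\sup_N\nu_N<\infty$. They are open, because the rank of a linear map is lower semicontinuous. By compactness, one of them contains ${\mathcal N}_0\times\T$ for some open ${\mathcal N}_0\supset{\mathcal K}$. We fix this value of $N$.

(ii) We claim that there are an open neighbourhood ${\mathcal F}$ of $\{\Delta\circ F:F\in{\mathcal K}\}$ in $C^\infty(\T;\C)$ and a number $Z_0$ such that each $g\in{\mathcal F}$ has at most $Z_0$ zeros. Otherwise we could find $F\in{\mathcal K}$ and functions $g_s\to f:=\Delta\circ F$ whose numbers of zeros tend to infinity. Passing to a subsequence, we select $N+1$ distinct zeros of each $g_s$, all converging to one point $p_0$.

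We use Kergin interpolation \cite{ker,mm}. To $N+1$ points in a disc and a $C^N$ function it assigns a polynomial of degree at most $N$ which agrees with the function at these points. This polynomial depends continuously on the points and on the function, and it is the Taylor polynomial when the points coincide. Let $I_s$ be this operator for the selected zeros.

The evaluations at these zeros span an $(N+1)$-dimensional space $Y_s$ of functionals on the polynomials of degree at most $N$. We may assume that $Y_s$ converges, in the Grassmannian, to a space $Y$. For each polynomial $\psi$, the space $Y_s$ annihilates $I_s(\psi g_s)$ and $I_s(\psi\bar g_s)$. Therefore $Y$ annihilates the $N$-jets of $\psi f$ and $\psi\bar f$ at $p_0$. Thus $\nu_N(f,p_0)\ge N+1$, a contradiction which proves the claim.

Put ${\mathcal N}:=\{F\in{\mathcal N}_0:\Delta\circ F\in{\mathcal F}\}$, and let $F$ be as in (ii). By Lemma \ref{l2}, we can make $F$ simple by adding a small constant matrix, without leaving ${\mathcal N}$ or changing $\deg Q$. Let $Q_1,\dots,Q_n$ be the eigenprojections. By Sard's theorem, for almost every $e'\in\C^n$ all the sections $Q_a(p)e'$ of the line bundles ${\rm Ran}\,Q_a$ are transversal to the zero section. Choose such an $e'$ so close to $e$ that
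$$
g:=\det[e',Fe',\dots,F^{n-1}e']\in{\mathcal F}.
$$
If $Q_a(p)e'=0$, all columns of this determinant are orthogonal to ${\rm Ran}\,Q_a(p)$, so $g(p)=0$. Hence $|\deg Q_a|\le Z_0$, and (ii) holds with $Z=nZ_0$.
\end{proof}
\noindent
{\em Remark}: The computation of Chern numbers from the zeros of a component of the eigenvector is standard (see \cite{koh}). Kergin interpolation was used in a similar way to count the zeros of random fields in \cite{gs,al}.

\begin{lemma}\label{l3}
The algebraic set $\Sigma:=\{X\in\Mat:\Delta(X)=\Delta(X^T)=0\}$ has complex codimension at least two.
\end{lemma}
\begin{proof}
We have $\Delta(X)=0$ if and only if $e$ lies in a proper invariant subspace of $X$. Equivalently, $X^T$ has an eigenvector $y$ with $y^Te=0$. The pairs $([y],X)$ with this property form a vector bundle over $\C{\mathbb P}^{n-2}$. Its image $\{\Delta=0\}$ is therefore an irreducible hypersurface. The nilpotent Jordan block with $Xe=0$ lies on it and has $\Delta(X^T)=1$. So $\Sigma$ is a proper algebraic subset of this hypersurface.
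\end{proof}

\section{Proofs of the main results}\label{s4}
\subsection{Passing from $H(p)$ to the matrices $M_\theta[V]$}\label{ss41}
Put $\delta_q:=R_q^{-1/6}(\ln q)^2$, so that $\delta_q\to0$.

\begin{pr}\label{p3}
For each $b>0$ there is a $q_0(b)$ such that the following holds if $V\in\cV$, $\|V\|_0<b$ and $q\ge q_0(b)$. We have $\sigma_{nq}=q$, and there is a covariant family $F_q[V]$, depending smoothly on $V$, with these properties.\\
{\rm (i)} The eigenvalues of $F_q[V](p)$ are $(\pi R_q/2)^{1/2}(E_{nq+i}(p)-\lambda_q)$, $i=1,\dots,n$. The corresponding spectral bundles of $F_q[V]$ and of $H$ are isomorphic.\\
{\rm (ii)} For every $N$ we have $\|F_q[V]-M_{\vartheta(R_q)}[V]\|_{C^N}\le C_{N,V}\,\delta_q$.\\
{\rm (iii)} For $v\in\cV$ and $p\in\R^2$,
$$
\left\|\frac{d}{ds}F_q[V+sv](p)\Big|_{s=0}-M_{\vartheta(R_q)}[v](p)\right\|\le C_b\,\delta_q\|v\|_0.
$$
\end{pr}
\begin{proof}
On the circle $|z-\lambda_q|=B$ write $(H_0-z)^{-1}=G_qS(z)G_q$, where
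$$
S(z):=\sum_j\frac{1+|j-q|}{\lambda_j-z}P_j,\qquad\|S(z)\|\le\frac2B.
$$
Let $X(p):=G_qV(\cdot+p^\sharp)G_q$. The derivatives of $V(\cdot+p^\sharp)$ in $p$ again belong to $\cV$, so Corollary \ref{f1} gives
\begin{equation}\label{X}
\|\partial_p^\beta X(p)\|\le C_\beta\,\varepsilon_q\|V\|_{|\beta|}.
\end{equation}
For $q\ge q_0(b)$ we thus have $\|X(p)\|\le B/4$. Then $H(p)-z$ is invertible on the circle, and
\begin{equation}\label{res}
(H(p)-z)^{-1}=G_q(1+S(z)X(p))^{-1}S(z)G_q.
\end{equation}
The same is true for $sV$, $0\le s\le1$. Along this homotopy the points $\lambda_q\pm B$ are never eigenvalues. Consequently $\sigma_{nq}=q$, and the eigenvalues inside the circle are exactly $E_{nq+1}(p),\dots,E_{nq+n}(p)$. Denote their spectral projection by $Q(p)$.

For any bounded operator $X$ on $\cH$ with $\|X\|\le B/4$, and for $a=0,1$, define operators on ${\rm Ran}\,P_q=\C^n$ by
$$
Y_a(X):=-\frac1{2\pi\ii}\oint_{|z-\lambda_q|=B}(z-\lambda_q)^aP_q(1+S(z)X)^{-1}S(z)P_q\,dz.
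$$
Since $P_qS(z)=(\lambda_q-z)^{-1}P_q$, the Neumann series gives
$$
Y_0(X)=1+O(\|X\|^2),\qquad Y_1(X)=P_qXP_q+O(\|X\|^2),
$$
uniformly in $q$. Hence
$$
\Phi(X):=Y_0(X)^{-1/2}Y_1(X)Y_0(X)^{-1/2}-P_qXP_q
$$
is holomorphic on a ball whose radius does not depend on $q$, and $\|\Phi(X)\|\le C\|X\|^2$ there. On a smaller ball Cauchy's estimates give, again uniformly in $q$,
\begin{equation}\label{Phi}
\|D\Phi(X)\|\le C\|X\|,\qquad\|D^j\Phi(X)\|\le C_j\quad(j\ge2).
\end{equation}
We enlarge $q_0(b)$ so that $X(p)$ lies in this smaller ball.

By \eqref{res} and $P_qG_q=P_q$, we have $Y_a(X(p))=P_q(H(p)-\lambda_q)^aQ(p)P_q$. Thus
$$
U(p):=Q(p)P_q\,Y_0(X(p))^{-1/2}
$$
is an isometry of $\C^n$ onto ${\rm Ran}\,Q(p)$. It is smooth, and $U(p+l)=(1\otimes w_l)^{-1}U(p)w_l$ for $l\in\Gamma^*$. Therefore
$$
F_q[V](p):=(\pi R_q/2)^{1/2}\,U(p)^*(H(p)-\lambda_q)U(p)
$$
is covariant and has property (i). By \eqref{fact},
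$$
F_q[V](p)=(\pi R_q/2)^{1/2}\Big(\sum_k\hat V(k)\ell_q(k)e^{\ii k\times p/B}w_k+\Phi(X(p))\Big).
$$
The sum is linear in $V$ and is handled by \eqref{diag}. By \eqref{X}, \eqref{Phi} and the chain rule, $\Phi(X(p))$ and each of its derivatives in $p$ are $O(\varepsilon_q^2)$. By Corollary \ref{f1} and \eqref{Phi}, its derivative with respect to $V$ in the direction $v$ is at most $C_b\varepsilon_q^2\|v\|_0$. Since $R_q^{1/2}\varepsilon_q^2=\delta_q$, we obtain (ii) and (iii).
\end{proof}
\noindent
The matrices $M_\theta[V](p)$ are bounded uniformly in $\theta$ and $p$. Hence Proposition \ref{p1} follows from Proposition \ref{p3}, whose proof is valid for $n=1$ as well.

\subsection{Generic finiteness of type and the proof of Theorem \ref{t1}}\label{ss42}
Define
$$
{\mathcal O}:=\{V\in\cV:\ M_\theta[V]\text{ is of finite type for every }\theta\in\G\}.
$$
The map $(\theta,V)\mapsto M_\theta[V]\in C^\infty(\T;\Herm)$ is continuous and $\G$ is compact. By Proposition \ref{p2}(i), the set ${\mathcal O}$ is open.

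It is a classical principle that infinite multiplicity is a condition of infinite codimension \cite{tou}. It does not give the density of ${\mathcal O}$ directly, because $\G$ may have infinite dimension, and each new direction of frequencies brings a new phase. We shall therefore perturb $V$ by many harmonics lying on a fixed finite set of lines.

Set $g(t):=e^{-\ii\pi/4}t+e^{\ii\pi/4}t^{-1}$ for $t\in\C^*$. Since $\theta_{jk}=|j|\theta_k$ on $\G$, we have
\begin{equation}\label{mu}
\mu_\theta(jk)=\tfrac12|jk|^{-1/2}g(t^{|j|}),\qquad t=e^{\ii\theta_k},\quad j\in\Z\setminus\{0\}.
\end{equation}
The function $g$ vanishes only if $t^2=-\ii$, and in that case $(t^{4n-1})^2=\ii$. Thus
\begin{equation}\label{nonzero}
g(t)\ \text{ and }\ g(t^{4n-1})\ \text{ never vanish together.}
\end{equation}
In each class $\rho\in\Lambda/n\Lambda$ fix two linearly independent vectors $k_\rho,k'_\rho$. For $L\in\N$ let $K_L$ consist of the vectors
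$$
\pm(1+nj)k,\qquad\pm(1-4n)(1+nj)k,
$$
where $0\le j<L$ and $k$ runs over all the $k_\rho$ and $k'_\rho$. The $2L$ integers $1+nj$ and $(1-4n)(1+nj)$ are distinct and congruent to $1$ modulo $n$. Let $\cV_L\subset\cV$ be the space of real trigonometric polynomials with frequencies in $K_L$.

\begin{lemma}\label{l4}
For all $\theta\in\G$ and $p\in\R^2$, the linear map $v\mapsto M_\theta[v](p)$ from $\cV_1$ to $\Herm$ is surjective.
\end{lemma}
\begin{proof}
By \eqref{mu} and \eqref{nonzero}, each class of $\Lambda/n\Lambda$ contains a vector $k\in K_1$ with $\mu_\theta(k)\ne0$. The corresponding $w_k$ span $\Mat$, so the map is onto $\Mat$ if complex valued $v$ are allowed. It remains to take real parts, using $M_\theta[\bar v]=M_\theta[v]^*$.
\end{proof}

\begin{pr}\label{p4}
The set ${\mathcal O}$ is dense in $\cV$.
\end{pr}
\begin{proof}
Fix a trigonometric polynomial $V_0\in\cV$. Choose pairwise non-parallel primitive vectors $l_1,\dots,l_d\in\Lambda$ such that each frequency of $V_0$, and each $k_\rho$ and $k'_\rho$, is a multiple of one of them. Put $L:=d+1$ and $K:=K_L$. We show that $V_0+v\in{\mathcal O}$ for almost every $v\in\cV_L$. This suffices, since trigonometric polynomials are dense.

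We first complexify all variables. For $t\in(\C^*)^d$ put $\mu_t(jl_a):=\frac12|jl_a|^{-1/2}g(t_a^{|j|})$. Let ${\mathcal Z}\cong(\C^*)^2$ be the group of homomorphisms $z:\Lambda\to\C^*$, written $k\mapsto z^k$. For $v\in\C^K$, extended by zero outside $K$, set
$$
M(t,v,z):=\sum_k(\hat V_0(k)+v_k)\,\mu_t(k)\,z^k\,w_k.
$$
Let ${\mathcal U}$ be the Zariski open set of all $(t,z_1,\dots,z_L)\in(\C^*)^d\times{\mathcal Z}^L$ for which the affine map
\begin{equation}\label{eval}
\C^K\ni v\mapsto(M(t,v,z_1),\dots,M(t,v,z_L))\in(\Mat)^L
\end{equation}
is surjective.

{\em Step 1. For every $t$ and every irreducible algebraic curve $C\subset{\mathcal Z}$, the set ${\mathcal U}$ meets $\{t\}\times C^L$.}
Fix a class $\rho$. The equations $z^{k_\rho}={\rm const}$, $z^{k'_\rho}={\rm const}$ have finitely many solutions. So for $k=k_\rho$ or $k=k'_\rho$ the function $z^k$ is not constant on $C$, and its distinct powers are linearly independent there. By \eqref{nonzero}, there are $L$ distinct integers $j_1,\dots,j_L\equiv1\pmod n$ with $j_ak\in K$ and $\mu_t(j_ak)\ne0$. The determinant $\det(z_i^{j_ak})_{i,a=1}^L$ does not vanish identically on $C^L$.

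As $C^L$ is irreducible, there is a point of $C^L$ at which these determinants are non-zero for all $n^2$ classes $\rho$. The matrices $w_{j_ak}$ are non-zero multiples of $w_{k_\rho}$, and the $w_{k_\rho}$ form a basis of $\Mat$. Hence at this point the $n^2L$ variables $v_{j_ak}$ already make \eqref{eval} surjective.

{\em Step 2. There is a proper algebraic subset of $\C^K$ such that, for $v$ outside it and for every $t$, the set $\{z\in{\mathcal Z}:M(t,v,z)\in\Sigma\}$ is finite.}
Consider the quasi-affine algebraic set
$$
{\mathcal I}:=\{(t,z_1,\dots,z_L,v)\in{\mathcal U}\times\C^K:\ M(t,v,z_i)\in\Sigma,\ i=1,\dots,L\}.
$$
By Lemma \ref{l3} and the surjectivity of \eqref{eval}, its fibres over ${\mathcal U}$ have dimension at most $|K|-2L$. Therefore
$$
\dim{\mathcal I}\le(d+2L)+(|K|-2L)=d+|K|.
$$
By the theorem on the dimension of fibres, the fibre of ${\mathcal I}$ over $v$ has dimension at most $d$ for all $v$ outside a proper algebraic subset of $\C^K$. Take such a $v$, and suppose that $\{z:M(t,v,z)\in\Sigma\}$ is infinite for some $t$. Then it contains an irreducible curve $C$. By Step 1, the fibre over $v$ contains a non-empty Zariski open subset of $\{t\}\times C^L$. This has dimension $L>d$, a contradiction.

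{\em Step 3.} The space $\cV_L$ is the real form $\{v_{-k}=\bar v_k\}$ of $\C^K$, so almost every $v\in\cV_L$ is as in Step 2. Fix such a $v$ and any $\theta\in\G$. By \eqref{mu},
$$
F(p):=M_\theta[V_0+v](p)=M(t,v,z(p)),\qquad t_a=e^{\ii\theta_{l_a}},\quad z(p)^k=e^{\ii k\times p/B}.
$$
For real $p$ the matrix $F(p)$ is Hermitian, so $\overline{\Delta(F(p))}=\Delta(F(p)^T)$. The functions $\Delta(F(p))$ and $\Delta(F(p)^T)$ extend holomorphically to $p\in\C^2$. Their common zeros are isolated, because $p\mapsto z(p)$ is a local biholomorphism. By the local Nullstellensatz they generate, at each point, an ideal of finite codimension. Thus $F$ is of finite type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We have seen that ${\mathcal O}$ is open and dense. Let $V\in{\mathcal O}$, and apply Proposition \ref{p2} to ${\mathcal K}:=\{M_\theta[V]:\theta\in\G\}$. By Proposition \ref{p3}(ii), we have $F_q[V]\in{\mathcal N}$ for all large $q$. For such $q$ let $j=nq+i$ with $0\le i<n$, and assume that $\sigma_j$ is defined. If $i=0$, then $\sigma_j=j/n$. Otherwise $\sigma_j=q+\ch(Q)$, where $Q$ projects onto the first $i$ eigenspaces of $F_q[V]$. By \eqref{deg},
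$$
|\sigma_j-j/n|=n^{-2}|\deg Q|\le n^{-2}Z.
$$
Only finitely many $j$ remain.
\end{proof}

\subsection{Passing from the index $q$ to the group $\G$; proof of Theorem \ref{t2}}\label{ss43}
The points $\vartheta(R_q)$ are equidistributed in $\G$. Indeed, a non-trivial character $\chi$ of $\G$ satisfies $\chi(\vartheta(R))=e^{\ii\omega R}$ with $\omega\ne0$. Since $R_q=\sqrt{(2q+1)/B}$, Fej\'er's theorem \cite[Chapter 1, \S2]{kn} gives $T^{-1}\sum_{q\le T}e^{\ii\omega R_q}\to0$, and Weyl's criterion applies.

\begin{pr}\label{p5}
Let $V\in\cV$ be arbitrary, and let $d_i(q)$, $s_i$, $\bc_i$ be as in Theorem \ref{t2}(iv). Put
$$
\Omega:=\{\theta\in\G:\ \theta+\vartheta(s_i)\in\G_V,\ \cC_V(\theta+\vartheta(s_i))=\bc_i,\ i=1,\dots,h\}.
$$
Consider the set of $q$ such that $\vartheta(R_q)\in\Omega$ and, for all $i$, the vector $\bc(q+d_i(q))$ is defined and equals $\bc_i$. Its lower density is at least $\PP(\Omega)$.
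\end{pr}
\begin{proof}
The set $\Omega$ is open. Let $\psi:\G\to[0,1]$ be continuous, with support in $\Omega$. For $\theta$ in this compact support, the distances between the eigenvalues of $M_{\theta+\vartheta(s_i)}[V](p)$ have a positive lower bound, uniform in $\theta$ and $p$. Further, $R_{q+d_i(q)}-R_q\to s_i$. By Proposition \ref{p3}(ii) and the uniform continuity of $\theta\mapsto M_\theta[V]$,
$$
\sup_p\left\|F_{q+d_i(q)}[V](p)-M_{\vartheta(R_q)+\vartheta(s_i)}[V](p)\right\|\to0.
$$
If $q$ is large and $\psi(\vartheta(R_q))>0$, the segment joining these two families therefore consists of simple covariant families. Their Chern vectors coincide, so $\bc(q+d_i(q))=\bc_i$. By equidistribution, the lower density in question is at least $\int\psi\,d\PP$. Taking the supremum over $\psi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
First, we show that ${\mathcal R}_1:=\{V:\PP(\G_V)=1\}$ is residual. The set of pairs $(V,\theta)$ with $\theta\in\G_V$ is open. Hence $V\mapsto\PP(\G_V)$ is lower semicontinuous, and ${\mathcal R}_1$ is a $G_\delta$ set. Fix $V\in\cV$. By Lemmas \ref{l2} and \ref{l4}, for every $\theta$ the family $M_\theta[V+v]$ is simple for almost every $v\in\cV_1$. By Fubini's theorem, $V+v\in{\mathcal R}_1$ for almost every $v\in\cV_1$. So ${\mathcal R}_1$ is dense.

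Next, we treat the individual levels. The maps in Lemma \ref{l4} depend continuously on $(\theta,p)$ in the compact set $\G\times\T$, so surjectivity persists under uniformly small perturbations. By Proposition \ref{p3}(iii), for each $b\in\N$ there is a $q_1(b)\ge q_0(b)$ with the following property. If $q\ge q_1(b)$, the differential of $\cV_1\ni v\mapsto F_q[V+v](p)$ is surjective wherever $\|V+v\|_0<b$. By Lemma \ref{l2}, the set
$$
\{V\in\cV:\ \|V\|_0<b,\ F_q[V]\text{ is not simple}\},\qquad q\ge q_1(b),
$$
has empty interior. It is relatively closed in the open set $\{\|V\|_0<b\}$, hence nowhere dense. Let ${\mathcal R}_2$ be the complement of the union of these countably many sets, and put
$$
{\mathcal R}:={\mathcal O}\cap{\mathcal R}_1\cap{\mathcal R}_2.
$$

Let $V\in{\mathcal R}$. Part (i) holds because $V\in{\mathcal R}_2$. Part (ii) follows from $V\in{\mathcal R}_1$ and from Proposition \ref{p2}(ii), applied to the families $M_\theta[V]$ themselves.

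Finally, let $(\bc_1,\dots,\bc_h)$ vary in Proposition \ref{p5}. The sets of integers obtained are disjoint, and the numbers $\PP(\Omega)$ add up to one since $\PP(\G_V)=1$. Hence each of these sets has density exactly $\PP(\Omega)$, and their union has density one. This proves (iv). The case $h=1$, $d_1=0$ is (iii).
\end{proof}

\subsection{Examples and the proof of Theorem \ref{t3}}\label{ss44}
In this subsection $m=1$, so that $\Lambda=\Gamma^*$. Non-empty open subsets of $\G$ have positive Haar measure. Thus Proposition \ref{p5} gives, for every $V\in\cV$:
\begin{equation}\label{pos}
\text{if }\theta\in\G_V,\text{ then }\bc(q)=\cC_V(\theta)\text{ on a set of positive lower density.}
\end{equation}

(i) We adapt the weak potential argument of \cite{n81,ly}. Complex vector bundles over a two-torus are classified by their rank and Chern number. So the bundle of a Landau level, of rank $n$ and Chern number one, is an orthogonal sum of line bundles whose Chern numbers are the entries of $\bc$. If $Q_1,\dots,Q_n$ are the corresponding projections, then $F:=\sum_iiQ_i$ is a simple covariant family with Chern vector $\bc$.

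The characters of $\T$ are the functions $e^{\ii k\times p/B}$, $k\in\Lambda$. By \eqref{cov} and \eqref{weyl}, the $k$th Fourier coefficient of $F$, multiplied by $w_k^{-1}$, commutes with every $w_l$. Therefore
$$
F(p)=\sum_{k\in\Lambda}\beta_ke^{\ii k\times p/B}w_k
$$
with rapidly decreasing scalars $\beta_k=\overline{\beta_{-k}}$. At the identity $0\in\G$ we have $\mu_0(k)=(2|k|)^{-1/2}$. Taking $\hat V(k):=(2|k|)^{1/2}\beta_k$, we get $M_0[V]=F-\beta_0$. Hence $\cC_{V'}(0)=\bc$ for all $V'$ near $V$, and \eqref{pos} applies.

(ii) Write $\Lambda=\kappa\Z^2$. We first choose systems $S_1,S_2,\dots$ of representatives of $\Lambda/n\Lambda$ so that the lengths of all their vectors are linearly independent over ${\mathbb Q}$. The vectors $\kappa(x,y)$ are chosen one at a time. Take a prime $r=x_0^2+y_0^2$ which divides neither $n$ nor any earlier value of $x^2+y^2$. By the Chinese remainder theorem, choose $(x,y)$ in the required class modulo $n$ and congruent to $(x_0,y_0)$ modulo $r^2$. Then $r$ divides $x^2+y^2$ exactly once. So the square-free parts of the chosen norms are distinct, and the lengths are independent by \cite{bes}.

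The matrices $w_k$, $k\in S_i$, span $\Mat$, and $\mu_0$ has no zeros. By Lemma \ref{l2}, there is a $V_i\in\cV$ with frequencies in $\pm S_i$ such that $M_0[V_i]$ is simple. Let $\tau_i\in\Z$ be the first entry of its Chern vector. Put $N_i:=1+2ni$ and
$$
V(x):=\sum_{i\ge1}\epsilon_iV_i(N_ix),
$$
with $\epsilon_i>0$ so small that the series converges in $\cV$.

By Kronecker's theorem and the compactness of $\G$, the coordinates $\theta_{N_jk}$, $k\in S_j$, $j\in\N$, of a point of $\G$ can be prescribed arbitrarily. Let $\theta^{(i)}$ have them equal to $0$ for $j=i$, and to $3\pi/4$ for $j\ne i$. Then only the $i$th term of $V$ contributes to $M_{\theta^{(i)}}[V]$.

For $k\in\Lambda$ we have $nk^\sharp\in\Gamma$. Also $T_\gamma=\pm1$ on $\cH$ for $\gamma\in\Gamma$. Thus $w_k^{2n}=1$ and $w_{N_ik}=w_k$, whence
$$
M_{\theta^{(i)}}[V](p)=\epsilon_iN_i^{-1/2}M_0[V_i](N_ip).
$$
This family is simple. By \eqref{ch}, the first entry of its Chern vector is
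$$
\frac1n+N_i^2\Big(\tau_i-\frac1n\Big).
$$
As $n\ge2$, we have $|\tau_i-1/n|\ge1/n$, so these entries are unbounded. By \eqref{pos}, each of them is the Chern number of infinitely many isolated bands of $H$.

(iii) Let $k=\kappa(x,y)\notin2\Lambda$. Then $4$ does not divide $x^2+y^2$, so $|k|=\kappa j\sqrt d$ with $d$ square-free and $j$ odd. Taking all the angles $\phi_d$ of Section \ref{s2} equal to $\pi$, we obtain a point $\theta^*\in\G$ with $\theta^*_k=\pi$ for every $k\notin2\Lambda$. For $k\in2\Lambda$ the matrix $w_k$ is scalar. Hence $M_{\theta+\theta^*}[V]$ and $-M_\theta[V]$ differ by a scalar function, and the translation by $\theta^*$ exchanges the two entries of $\cC_V$. This translation preserves $\PP$, which proves the symmetry. The two entries are integers with sum one, so they are different, and at least two vectors occur with positive density. \qed

\end{document}
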